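\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dtau}{\partial_t^\tau}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[A time-discrete proof for chemotaxis Navier--Stokes equations]{A short time-discrete existence proof for \\
chemotaxis compressible Navier--Stokes equations \\
with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of J\"ungel and Philipp on global weak solutions to the chemotaxis compressible Navier--Stokes equations with density-dependent viscosity in the three-dimensional torus. It covers all adiabatic exponents $\gamma>4/3$ and all initial data with finite energy and BD entropy, including vacuum. The equations are approximated by the implicit Euler scheme with one cubic damping term, and the time step is the only regularization parameter. A single test function yields all estimates for the fluid variables. The discrete densities are positive and the discrete velocities belong to $H^1$, so that the momentum equation can be renormalized by the chain rule. No Korteweg term, higher-order regularization, commutator estimate, or previous existence result for compressible fluids is used.
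\end{abstract}

\maketitle


\section{Introduction}

The early formation of blood vessels can be modeled by a compressible viscous fluid of endothelial cells that is attracted by a chemical signal of its own production. For a viscosity proportional to the cell density, J\"ungel and Philipp \cite{JuPh26} showed that global weak solutions exist whenever the adiabatic exponent satisfies $\gamma>4/3$. Their construction involves a Galerkin dimension and seven regularization parameters, and it takes several of the limits from \cite{LaVa18,VaYu16}. The purpose of this paper is to prove the same theorem from scratch by a much shorter argument.

\subsection{Model equations}

On the torus $\Omega=\mathbb{T}^3$, the cell density $\rho\ge 0$, the velocity $v$, and the signal concentration $c$ are governed by
\begin{align}
  & \pa_t\rho + \diver(\rho v) = 0, \label{1.rho} \\
  & \pa_t(\rho v) + \diver(\rho v\otimes v) + \na p(\rho)
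  = \nu\diver(\rho\mathbb{D}(v)) + \rho\na c - \frac{\rho v}{\zeta},
  \label{1.v} \\
  & \pa_t c = \Delta c - c + \rho, \label{1.c} \\
  & (\sqrt\rho,\sqrt\rho v,c)(0,\cdot)
  = (\sqrt{\rho^0},\sqrt{\rho^0}v^0,c^0). \label{1.ic}
\end{align}
Here $p(\rho)=\rho^\gamma$, $\mathbb{D}(v)=\frac12(\na v+\na v^T)$, and $\nu,\zeta>0$ are constants. We write $h(\rho)=\rho^\gamma/(\gamma-1)$, $\Omega_T=(0,T)\times\Omega$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Moreover, $(\na v)_{ij}=\pa_jv_i$, $(w\otimes v)_{ij}=w_iv_j$, and the divergence of a matrix is taken row by row.

\subsection{Mathematical tools}

For a positive density, set
\begin{align}\label{1.uz}
  a = \frac{\nu}{2}, \quad z = a\na\log\rho, \quad u = v+z.
\end{align}
We work with one entropy and its dissipation,
\begin{align}
  E(\rho,v) &= \int_\Omega\bigg(\frac12|\sqrt\rho v+\nu\na\sqrt\rho|^2
  + \frac{\nu^2}{2}|\na\sqrt\rho|^2 + h(\rho)\bigg)dx, \label{1.E} \\
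  D(\rho,v) &= a\int_\Omega\bigg(\rho|\na v|^2
  + \frac{4}{\gamma}|\na\rho^{\gamma/2}|^2\bigg)dx. \nonumber
\end{align}
The first two terms in \eqref{1.E} are $\frac12\rho|u|^2$ and $\frac12\rho|z|^2$. Hence $E$ controls $\sqrt\rho v$ and $\na\sqrt\rho$ in $L^2(\Omega)$. The proof rests on three observations.

First, the equation for $\rho z=a\na\rho$ is the gradient of the mass equation, and this remains true after an implicit Euler discretization. The balance of $E$ therefore survives the discretization. It requires only the test function $u$ in the momentum equation, so it is already available in a Galerkin space for $u$.

Second, for given $u$, the discrete mass equation is a linear \emph{elliptic} equation for $\rho$ with drift $u$. A drift in $L^4(\Omega)$ is subcritical in three dimensions. Adding the damping $\tau|u|^2u$, where $\tau$ is the time step, thus bounds $\rho$ from above and below in every step. Then $D$ gives $v\in H^1(\Omega)$.

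Third, since $v\in H^1(\Omega)$, we may test the discrete momentum equation with $\varphi'(v)$ for any $\varphi\in C_0^\infty(\R^3)$. The error in the discrete chain rule is at most $\|\varphi''\|_\infty$ times the numerical dissipation of the scheme, and the damping vanishes in $L^1(\Omega_T)$ as $\tau\to 0$. This is all that is needed to pass to the limit in the convective term.

\subsection{State of the art}

The estimate for $\na\sqrt\rho$ goes back to Bresch, Desjardins, and Lin \cite{BrDe03,BDL03}. Without chemotaxis, the stability of weak solutions was shown in \cite{MeVa07} and their existence in \cite{LiXi15,VaYu16inv}. Building on \cite{VaYu16inv}, Lacroix-Violet and Vasseur \cite{LaVa18} introduced solutions that are renormalized in the velocity. Our passage to the limit in the renormalized equation and the removal of $\varphi$ follow their argument. In \cite{BVY22,JuPh26,LaVa18}, one first solves a system with Korteweg and drag terms, which needs several approximation levels of its own \cite{VaYu16}. Its weak solutions are then renormalized by density cutoffs and commutator estimates. These are the steps that we avoid.

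The functional $E$ is the $\kappa$-entropy of Bresch, Desjardins, and Zatorska \cite{BDZ15} with $\kappa=1/2$. Discretizing the effective velocity $u$ and solving a diffusive mass equation for $\rho$ is also their idea; see \cite{Jue10} for an earlier use of such a velocity and \cite{FeVa10} for a related two-velocity model. The scheme in \cite{BDZ15} is continuous in time and uses mollified coefficients, hyperviscosity, and $z$ as a separate unknown. Time discretizations have been used for constant viscosity, e.g., in \cite{Kam10}, and the discrete kinetic energy identity \eqref{2.kin} is well known in numerical analysis \cite{GGHL08}.

For the chemotaxis force, we use the integration by parts in time from \cite{HuJu24} and the reduction to the $L^2(\Omega_T)$ norm of $\rho$ from \cite{JuPh26}. Lemma \ref{lem.int} is a variant of the interpolation inequalities in \cite{JuPh26}. Our contribution is the damped implicit scheme and its direct renormalization, which we have not found in the literature.

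\subsection{Definitions}

We assume that
\begin{align}\label{1.init}
  0\le\rho^0\in L^\gamma(\Omega), \quad
  \sqrt{\rho^0},\ c^0\in H^1(\Omega), \quad
  \sqrt{\rho^0}v^0\in L^2(\Omega;\R^3).
\end{align}
As the notation indicates, $\sqrt{\rho^0}v^0$ vanishes on $\{\rho^0=0\}$. The next definition is that of \cite{JuPh26}, with the meaning of the initial conditions spelled out.

\begin{definition}[Weak solution]\label{def.weak}
We call $(\sqrt\rho,\sqrt\rho v,c)$ a {\em weak solution} to \eqref{1.rho}--\eqref{1.ic} on $[0,T]$ if the following holds.

{\rm (i)} We have
\begin{align*}
  & \rho\in L^\infty(0,T;L^\gamma(\Omega)), \quad
  \na\sqrt\rho,\,\sqrt\rho v\in L^\infty(0,T;L^2(\Omega)), \\
  & \rho^{\gamma/2}\in L^2(0,T;H^1(\Omega)), \quad
  c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega)).
\end{align*}

{\rm (ii)} There is $\mathbb{T}_\nu\in L^2(\Omega_T;\R^{3\times 3})$ such that, in the sense of distributions,
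\begin{align}\label{1.T}
  \sqrt{\nu\rho}\,\mathbb{T}_\nu
  = \nu\na(\rho v) - 2\nu\sqrt\rho v\otimes\na\sqrt\rho.
\end{align}

{\rm (iii)} With $\mathbb{S}_\nu=\frac12(\mathbb{T}_\nu+\mathbb{T}_\nu^T)$ and $f=\rho\na c-\rho v/\zeta-2\rho^{\gamma/2}\na\rho^{\gamma/2}$, all $\chi\in C_0^\infty([0,T)\times\Omega)$ and $\psi\in C_0^\infty([0,T)\times\Omega;\R^3)$ satisfy
\begin{align}
  & \int_{\Omega_T}(\rho\pa_t\chi + \rho v\cdot\na\chi)dxdt
  + \int_\Omega\rho^0\chi(0)dx = 0, \label{1.wrho} \\
  & \int_{\Omega_T}\big(\rho v\cdot\pa_t\psi
  + (\rho v\otimes v - \sqrt{\nu\rho}\,\mathbb{S}_\nu):\na\psi
  + f\cdot\psi\big)dxdt
  + \int_\Omega\rho^0v^0\cdot\psi(0)dx = 0, \label{1.wv} \\
  & \int_{\Omega_T}(c\pa_t\chi - \na c\cdot\na\chi - c\chi + \rho\chi)dxdt
  + \int_\Omega c^0\chi(0)dx = 0. \label{1.wc}
\end{align}

{\rm (iv)} As $t\to 0$ outside a null set, $(\sqrt\rho,\sqrt\rho v,c)(t)\rightharpoonup(\sqrt{\rho^0},\sqrt{\rho^0}v^0,c^0)$ weakly in $L^2(\Omega)$.
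\end{definition}

\subsection{Main result}

\begin{theorem}[Global existence]\label{thm.main}
For every $\gamma>4/3$, every $T>0$, and all data satisfying \eqref{1.init}, problem \eqref{1.rho}--\eqref{1.ic} has a weak solution on $[0,T]$.
\end{theorem}

This is the main result of \cite{JuPh26}, stated there as Theorem 2. The intermediate Korteweg system of \cite[Theorem 1]{JuPh26} is not needed and is not studied here. We use the condition $\gamma>4/3$ only to estimate the chemotaxis force. If this force is omitted, the proof applies to all $\gamma>1$.

Besides Sobolev inequalities, Brouwer's theorem, and the Fredholm alternative, we rely on two standard facts. The first one is that for $\lambda>0$, $1<q<\infty$, and integers $s$, the operator $\lambda-\Delta:W^{s+2,q}(\Omega)\to W^{s,q}(\Omega)$ is an isomorphism. The second one is the discrete Aubin--Lions lemma, recalled in Section \ref{sec.limit}. Three auxiliary results are proved in Section \ref{sec.aux}, and Theorem \ref{thm.main} is proved in Section \ref{sec.proof}.


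\section{Auxiliary lemmas}\label{sec.aux}

A bar denotes the value at the previous time step. In the first two lemmas, $\tau>0$ is fixed and $\bar\rho\in W^{1,4}(\Omega)\subset C^0(\Omega)$ is a given positive function.

\begin{lemma}[Discrete mass equation]\label{lem.rho}
For every $u\in C^2(\Omega;\R^3)$, there is a unique solution $\rho=\rho[u]\in W^{3,4}(\Omega)\subset C^2(\Omega)$ to
\begin{align}\label{2.rho}
  L\rho := \rho - \tau a\Delta\rho + \tau\diver(\rho u) = \bar\rho.
\end{align}
It is positive, depends continuously on $u$, and satisfies $\|\rho\|_1=\|\bar\rho\|_1$. Moreover, $\|\rho\|_{W^{1,4}(\Omega)}$ and $\|1/\rho\|_\infty$ are bounded in terms of $\tau$, $a$, $\bar\rho$, and an upper bound for $\|u\|_4$.
\end{lemma}

\begin{proof}
{\em Step 1: Existence and positivity.} Let $\beta(s)=s/\sqrt{s^2+\delta^2}$ with $\delta>0$, so that $0\le s^2\beta'(s)\le\delta$. For any $\rho\in W^{3,4}(\Omega)$, we multiply $L\rho$ by $\beta(\rho)$, integrate, and use Young's inequality:
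\begin{align*}
  \int_\Omega\rho\beta(\rho)dx
  \le \|L\rho\|_1 + \tau\int_\Omega\beta'(\rho)
  \big(\rho u\cdot\na\rho - a|\na\rho|^2\big)dx
  \le \|L\rho\|_1 + \frac{\tau\delta}{4a}\|u\|_2^2.
\end{align*}
The limit $\delta\to 0$ gives $\|\rho\|_1\le\|L\rho\|_1$. Thus $L:W^{3,4}(\Omega)\to W^{1,4}(\Omega)$ is an injective compact perturbation of an isomorphism, and so it is an isomorphism. Both $L$ and $L^{-1}$ depend continuously on $u$. The solution to \eqref{2.rho} satisfies $\|\rho\|_1\le\int_\Omega\bar\rho dx=\int_\Omega\rho dx$, hence $\rho\ge 0$. At a zero of $\rho$, we would have $\na\rho=0$ and $\bar\rho=-\tau a\Delta\rho\le 0$. Therefore, $\rho>0$.

{\em Step 2: Upper bound.} Elliptic regularity and the Gagliardo--Nirenberg inequality yield
\begin{align*}
  \|\rho\|_{W^{1,4}(\Omega)} \le C + C\|u\|_4\|\rho\|_\infty
  \le C + C\|u\|_4\|\rho\|_1^{1/13}\|\rho\|_{W^{1,4}(\Omega)}^{12/13},
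\end{align*}
which bounds $\|\rho\|_{W^{1,4}(\Omega)}$.

{\em Step 3: Lower bound.} Set $\sigma=-\log\rho$ and $m=\min_\Omega\bar\rho>0$. Dividing \eqref{2.rho} by $\rho$ and using $m\sigma\le\bar\rho e^\sigma$, we find that
\begin{align*}
  m\sigma - \tau a\Delta\sigma
  \le 1 + \tau\diver u - \tau\big(u\cdot\na\sigma + a|\na\sigma|^2\big)
  \le 1 + \tau\diver u + \frac{\tau}{4a}|u|^2 =: F.
\end{align*}
By the maximum principle, $\sigma\le(m-\tau a\Delta)^{-1}F$. The embeddings $W^{1,4}(\Omega)\subset L^\infty(\Omega)$ and $L^2(\Omega)\subset W^{-1,4}(\Omega)$ now give $\sigma\le C\|F\|_{W^{-1,4}(\Omega)}\le C(1+\|u\|_4^2)$.
\end{proof}

Suppose that $\rho\in W^{1,4}(\Omega)$ and $v\in H^1(\Omega;\R^3)$ satisfy
\begin{align}\label{2.mass}
  \frac{\rho-\bar\rho}{\tau} + \diver(\rho v) = 0.
\end{align}
For a scalar or vector field $w\in H^1(\Omega)$ with previous value $\bar w\in L^1(\Omega)$, define
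\begin{align}\label{2.M}
  M[w] := \frac{\rho w-\bar\rho\bar w}{\tau} + \diver(\rho w\otimes v)
  = \bar\rho\,\frac{w-\bar w}{\tau} + \rho(v\cdot\na)w.
\end{align}
The second expression follows from \eqref{2.mass} and the product rule, since $\rho v\in H^1(\Omega)$. The previous value of $\varphi(w)$ is understood to be $\varphi(\bar w)$.

\begin{lemma}[Discrete chain rule]\label{lem.chain}
Let $\bar w\in L^2(\Omega;\R^3)$. If $w\in H^1(\Omega;\R^3)$ and $\varphi\in C_0^\infty(\R^3)$, then
\begin{align}\label{2.chain}
  \varphi'(w)\cdot M[w] = M[\varphi(w)] + \frac{\bar\rho}{\tau}
  \big(\varphi(\bar w)-\varphi(w)-\varphi'(w)\cdot(\bar w-w)\big).
\end{align}
If $w\in C^1(\Omega;\R^3)$, then
\begin{align}\label{2.kin}
  \tau\int_\Omega w\cdot M[w]dx = \frac12\int_\Omega\big(\rho|w|^2
  - \bar\rho|\bar w|^2 + \bar\rho|w-\bar w|^2\big)dx.
\end{align}
\end{lemma}

\begin{proof}
Insert the second expression in \eqref{2.M} on both sides of \eqref{2.chain} and use $\na\varphi(w)=(\na w)^T\varphi'(w)$. For $w\in C^1(\Omega;\R^3)$, the same computation holds with $\varphi(y)=\frac12|y|^2$. Integrating it, with the first expression in \eqref{2.M} for $M[\varphi(w)]$, gives \eqref{2.kin}.
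\end{proof}

\begin{lemma}[Interpolation]\label{lem.int}
Let $\gamma>4/3$ and $\delta>0$. There is $C>0$, depending only on $\delta$, $\gamma$, $\nu$, and an upper bound for $\|\rho\|_1$, such that all positive $\rho\in W^{1,4}(\Omega)$ and all $v\in H^1(\Omega;\R^3)$ satisfy
\begin{align*}
  \|\rho\|_{6/5}^2 \le \delta E(\rho,v) + C, \quad
  \|\rho\|_2^2 \le \delta\big(D(\rho,v)+E(\rho,v)\big) + C.
\end{align*}
\end{lemma}

\begin{proof}
By H\"older's inequality and the embedding $H^1(\Omega)\subset L^6(\Omega)$,
\begin{align*}
  \|\rho\|_{6/5}^2 &\le \|\rho\|_1^{3/2}\|\sqrt\rho\|_6 \le C(1+E)^{1/2}, \\
  \|\rho\|_2^2 &\le \|\rho\|_1^{(3\gamma-2)/(3\gamma-1)}
  \|\rho^{\gamma/2}\|_6^{6/(3\gamma-1)} \le C(D+E)^{3/(3\gamma-1)}.
\end{align*}
Since $3/(3\gamma-1)<1$ for $\gamma>4/3$, Young's inequality concludes the proof.
\end{proof}


\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

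We solve one time step, derive estimates that are uniform in $\tau$, and let $\tau\to 0$ in the renormalized momentum equation. Afterwards, we remove the renormalization and check the initial conditions.

\subsection{Solution of the approximate system}

The quantities $u$, $z$ and $\bar u$, $\bar z$ are associated with $(\rho,v)$ and $(\bar\rho,\bar v)$, respectively, through \eqref{1.uz}.

\begin{proposition}[One time step]\label{prop.step}
Let $0<\tau\le\zeta$, let $\bar\rho\in W^{1,4}(\Omega)$ be positive, and let $\bar v\in L^2(\Omega;\R^3)$, $c\in C^1(\Omega)$. Then there are a positive $\rho\in W^{1,4}(\Omega)$, $v\in H^1(\Omega;\R^3)$, and $g\in L^{4/3}(\Omega;\R^3)$ that satisfy \eqref{2.mass},
\begin{align}\label{3.v}
  M[v] - \nu\diver(\rho\mathbb{D}(v)) + \na p(\rho) - \rho\na c
  + \frac{\rho v}{\zeta} + \tau g = 0 \quad\mbox{in }H^{-1}(\Omega),
\end{align}
and the entropy inequality
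\begin{align}\label{3.ei}
  \bigg(1-\frac{\tau}{2\zeta}\bigg)E(\rho,v) &+ \tau D(\rho,v)
  + \frac14\int_\Omega\bar\rho|v-\bar v|^2dx + \tau^2\|g\|_{4/3}^{4/3} \\
  &\le E(\bar\rho,\bar v) + \tau\int_\Omega\rho u\cdot\na c\,dx. \nonumber
\end{align}
\end{proposition}

\begin{proof}
Let $X_n$ be the space of $\R^3$-valued trigonometric polynomials of degree at most $n$. Given $u\in X_n$, we set $\rho=\rho[u]$, $z=a\na\log\rho$, and $v=u-z$. Then $v$ and $z$ are of class $C^1$, and \eqref{2.rho} is the same equation as \eqref{2.mass}. Let $\mathcal{R}(u)\in H^{-1}(\Omega)$ be the left-hand side of \eqref{3.v} with $g=|u|^2u$. By Lemma \ref{lem.rho}, it depends continuously on $u\in X_n$.

{\em Step 1: Entropy inequality.} We apply $a\na$ to \eqref{2.mass}. Since $a\na\rho=\rho z$ and $a\pa_i\pa_j(\rho v_j)=\pa_j(\rho z_iv_j+a\rho\pa_iv_j)$, this gives
\begin{align}\label{3.z}
  M[z] + a\diver(\rho\na v^T) = 0.
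\end{align}
Because of $\nu\mathbb{D}(v)=a\na v+a\na v^T$, adding \eqref{3.z} to $\mathcal{R}(u)$ shows that
\begin{align}\label{3.R}
  \mathcal{R}(u) = M[u] - a\diver(\rho\na v) + \na p(\rho) - \rho\na c
  + \frac{\rho v}{\zeta} + \tau|u|^2u.
\end{align}
We test \eqref{3.R} with $u=v+z$. The matrix $\na z$ is symmetric, so \eqref{3.z}, tested with $z$, turns the viscous term into
\begin{align*}
  a\int_\Omega\rho\na v:\na u\,dx
  = a\int_\Omega\rho|\na v|^2dx + \int_\Omega z\cdot M[z]dx.
\end{align*}
Identity \eqref{2.kin} for $w=u$ and $w=z$, together with $|v-\bar v|^2\le 2|u-\bar u|^2+2|z-\bar z|^2$, yields
\begin{align*}
  \tau\int_\Omega(u\cdot M[u]+z\cdot M[z])dx
  \ge \int_\Omega\bigg(\frac{\rho}{2}(|u|^2+|z|^2)
  - \frac{\bar\rho}{2}(|\bar u|^2+|\bar z|^2)
  + \frac{\bar\rho}{4}|v-\bar v|^2\bigg)dx.
\end{align*}
For the pressure, we use $\na p(\rho)=\rho\na h'(\rho)$, equation \eqref{2.mass}, and the convexity of $h$:
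\begin{align*}
  \tau\int_\Omega\na p(\rho)\cdot u\,dx
  &= \int_\Omega h'(\rho)(\rho-\bar\rho)dx
  + \tau\int_\Omega\na p(\rho)\cdot z\,dx \\
  &\ge \int_\Omega(h(\rho)-h(\bar\rho))dx
  + \frac{4a\tau}{\gamma}\int_\Omega|\na\rho^{\gamma/2}|^2dx.
\end{align*}
Finally, $v\cdot u=|u|^2-z\cdot u\ge-\frac14|z|^2$ implies $\int_\Omega\rho v\cdot u\,dx\ge-\frac12E(\rho,v)$. Altogether,
\begin{align}\label{3.Ru}
  \tau\langle\mathcal{R}(u),u\rangle
  &\ge \bigg(1-\frac{\tau}{2\zeta}\bigg)E(\rho,v) + \tau D(\rho,v)
  + \frac14\int_\Omega\bar\rho|v-\bar v|^2dx + \tau^2\|u\|_4^4 \\
  &\phantom{xx}- E(\bar\rho,\bar v)
  - \tau\int_\Omega\rho u\cdot\na c\,dx. \nonumber
\end{align}

{\em Step 2: Galerkin solution.} We have $\tau\int_\Omega\rho u\cdot\na c\,dx\le\frac14E(\rho,v)+2\tau^2\|\na c\|_\infty^2\|\bar\rho\|_1$ and $\tau\le\zeta$. Hence
\begin{align*}
  \tau\langle\mathcal{R}(u),u\rangle
  \ge \tau D(\rho,v) + \tau^2\|u\|_4^4 - C_*
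\end{align*}
with $C_*$ independent of $u$ and $n$. The right-hand side is positive on a large sphere in $X_n$. By Brouwer's theorem, there is $u_n\in X_n$ such that $\langle\mathcal{R}(u_n),\psi\rangle=0$ for all $\psi\in X_n$. The associated functions $(\rho_n,v_n,z_n)$ satisfy $\tau D(\rho_n,v_n)+\tau^2\|u_n\|_4^4\le C_*$.

{\em Step 3: Limit $n\to\infty$.} By Lemma \ref{lem.rho}, $(\rho_n)$ is bounded in $W^{1,4}(\Omega)$ and bounded away from zero. So $(z_n)$ and $(v_n)$ are bounded in $L^4(\Omega)$, and the bound for $D$ shows that $(v_n)$ is bounded in $H^1(\Omega)$. Along a subsequence,
\begin{align*}
  & \rho_n\to\rho\ \mbox{ weakly in }W^{1,4}(\Omega)\mbox{ and uniformly}, \\
  & v_n\to v\ \mbox{ weakly in }H^1(\Omega)\mbox{ and strongly in }L^4(\Omega), \\
  & |u_n|^2u_n\rightharpoonup g\ \mbox{ weakly in }L^{4/3}(\Omega).
\end{align*}
In particular, $\rho>0$, and $z_n\rightharpoonup z=a\na\log\rho$, $u_n\rightharpoonup u=v+z$ weakly in $L^4(\Omega)$. These convergences give \eqref{2.mass} and \eqref{3.v}, first for trigonometric test functions and then, by density, for all test functions in $H^1(\Omega)$. We do not need to identify $g$; it suffices that $\|g\|_{4/3}^{4/3}\le\liminf_{n\to\infty}\|u_n\|_4^4$. For $u=u_n$, the left-hand side of \eqref{3.Ru} vanishes. The last integral in \eqref{3.Ru} converges, and weak lower semicontinuity of the other terms gives \eqref{3.ei}.
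\end{proof}

Now let $N\in\N$ and $\tau=T/N\le\min\{1,\zeta\}$. With a standard mollifier $\eta_\tau$, we start from
\begin{align*}
  \rho_0 = \big(\eta_\tau*\sqrt{\rho^0}+\tau\big)^2, \quad
  v_0 = \frac{\sqrt{\rho^0}v^0}{\sqrt{\rho_0}}\in L^2(\Omega;\R^3), \quad
  c_0 = c^0.
\end{align*}
As $\tau\to 0$, we have $\sqrt{\rho_0}\to\sqrt{\rho^0}$ in $H^1(\Omega)\cap L^{2\gamma}(\Omega)$ and a.e., $v_0\to v^0$ a.e.\ on $\{\rho^0>0\}$, and $E(\rho_0,v_0)\to E(\rho^0,v^0)$. For $k=1,\ldots,N$, we first solve the linear equation
\begin{align}\label{3.c}
  \dtau c_k := \frac{c_k-c_{k-1}}{\tau} = \Delta c_k - c_k + \rho_{k-1},
\end{align}
whose solution belongs to $H^3(\Omega)\subset C^1(\Omega)$. Then we obtain $(\rho_k,v_k,g_k)$ from Proposition \ref{prop.step} with $(\bar\rho,\bar v,c)=(\rho_{k-1},v_{k-1},c_k)$. By \eqref{2.mass}, $\|\rho_k\|_1=\|\rho_0\|_1$.

We write $(\rho_\tau,v_\tau,c_\tau)(t)=(\rho_k,v_k,c_k)$ for $t\in((k-1)\tau,k\tau]$ and $k=0,\ldots,N$, define $g_\tau$ on $(0,T]$ in the same way, and set $\dtau w(t)=(w(t)-w(t-\tau))/\tau$.

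\subsection{Uniform estimates}

From now on, $C$ is independent of $\tau$.

\begin{lemma}[Uniform estimates]\label{lem.est}
For all sufficiently small $\tau>0$,
\begin{align}
  & \max_{0\le k\le N}E(\rho_k,v_k) + \tau\sum_{k=1}^N D(\rho_k,v_k)
  + \sum_{k=1}^N\int_\Omega\rho_{k-1}|v_k-v_{k-1}|^2dx \le C, \label{3.est1} \\
  & \|c_\tau\|_{L^\infty(0,T;H^1(\Omega))} + \|c_\tau\|_{L^2(0,T;H^2(\Omega))}
  + \|\dtau c_\tau\|_{L^2(\Omega_T)} \le C, \label{3.est2} \\
  & \|\tau g_\tau\|_{L^{4/3}(\Omega_T)} \le C\tau^{1/4}. \label{3.est3}
\end{align}
\end{lemma}

\begin{proof}
Write $E_k=E(\rho_k,v_k)$, $D_k=D(\rho_k,v_k)$, and $S_\ell=\tau\sum_{k=0}^\ell\|\rho_k\|_2^2$ for $1\le\ell\le N$. Testing \eqref{3.c} with $2\tau\dtau c_k$ gives
\begin{align*}
  \|c_k\|_{H^1(\Omega)}^2 - \|c_{k-1}\|_{H^1(\Omega)}^2
  + \tau\|\dtau c_k\|_2^2 \le \tau\|\rho_{k-1}\|_2^2.
\end{align*}
We sum over $k$ and then read off $\Delta c_k$ from \eqref{3.c}:
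\begin{align}\label{3.cest}
  \max_{k\le\ell}\|c_k\|_{H^1(\Omega)}^2
  + \tau\sum_{k=1}^\ell\big(\|\dtau c_k\|_2^2+\|\Delta c_k\|_2^2\big)
  \le C(1+S_\ell).
\end{align}
By $\rho_ku_k=\rho_kv_k+a\na\rho_k$ and \eqref{2.mass}, the force term in \eqref{3.ei} equals
\begin{align*}
  \tau\int_\Omega\rho_ku_k\cdot\na c_kdx
  = \int_\Omega(\rho_kc_k-\rho_{k-1}c_{k-1})dx
  - \tau\int_\Omega(\rho_{k-1}\dtau c_k + a\rho_k\Delta c_k)dx.
\end{align*}
We sum this identity and use $\int_\Omega\rho_\ell c_\ell dx\le\|\rho_\ell\|_{6/5}\|c_\ell\|_6$, estimate \eqref{3.cest}, and Lemma \ref{lem.int}. Since $\|\rho_0\|_2\le C$, we arrive at
\begin{align*}
  \tau\sum_{k=1}^\ell\int_\Omega\rho_ku_k\cdot\na c_kdx
  \le \|\rho_\ell\|_{6/5}^2 + C(1+S_\ell)
  \le C + \frac12E_\ell + \frac{\tau}{2}\sum_{k=1}^\ell(D_k+E_k).
\end{align*}
The sum of \eqref{3.ei} over $k=1,\ldots,\ell$ therefore yields
\begin{align*}
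  \frac12E_\ell + \sum_{k=1}^\ell\bigg(\frac{\tau}{2}D_k
  + \frac14\int_\Omega\rho_{k-1}|v_k-v_{k-1}|^2dx
  + \tau^2\|g_k\|_{4/3}^{4/3}\bigg) \le C + C\tau\sum_{k=1}^\ell E_k.
\end{align*}
For $C\tau\le 1/4$, the discrete Gronwall lemma bounds the left-hand side. This proves \eqref{3.est1} and $\tau\|g_\tau\|_{L^{4/3}(\Omega_T)}^{4/3}\le C$, which is \eqref{3.est3}. Lemma \ref{lem.int} now bounds $S_N$, and \eqref{3.est2} follows from \eqref{3.cest}.
\end{proof}

\subsection{Limit $\tau\to 0$}\label{sec.limit}

{\em Step 1: Compactness.} We use the following result \cite[Theorem 1]{DrJu12} (see also \cite[Theorem 2]{CJL14}). Let $X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, the first embedding being compact and the second one continuous. If $w_\tau$ is constant on each interval $((k-1)\tau,k\tau]$, $(w_\tau)$ is bounded in $L^1(0,T;X)$, and $\|\dtau w_\tau\|_{L^1(\tau,T;Y)}$ is bounded, then $(w_\tau)$ is relatively compact in $L^1(0,T;B)$.

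By \eqref{3.est1} and the identities
\begin{align*}
  \na\rho_\tau = 2\sqrt{\rho_\tau}\na\sqrt{\rho_\tau}, \quad
  \na(\rho_\tau v_\tau) = \sqrt{\rho_\tau}(\sqrt{\rho_\tau}\na v_\tau)
  + 2\sqrt{\rho_\tau}v_\tau\otimes\na\sqrt{\rho_\tau},
\end{align*}
$(\rho_\tau)$ and $(\rho_\tau v_\tau)$ are bounded in $L^2(0,T;W^{1,1}(\Omega))$. By Lemma \ref{lem.est}, the functions $\rho_\tau v_\tau\otimes v_\tau$, $\rho_\tau\mathbb{D}(v_\tau)$, $p(\rho_\tau)$, $\rho_\tau\na c_\tau$, $\rho_\tau v_\tau$, and $\tau g_\tau$ are bounded in $L^1(\Omega_T)$. Hence \eqref{2.mass} and \eqref{3.v} bound $\dtau\rho_\tau$ and $\dtau(\rho_\tau v_\tau)$ in $L^1(0,T;H^{-3}(\Omega))$. With $B=L^1(\Omega)$, we obtain a subsequence such that
\begin{align*}
  \rho_\tau\to\rho, \quad \rho_\tau v_\tau\to q
  \quad\mbox{in }L^1(\Omega_T),\mbox{ a.e.\ in }\Omega_T,
  \mbox{ and in }L^1(\Omega)\mbox{ for a.e.\ }t.
\end{align*}
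As $\sqrt{\rho_\tau}v_\tau$ is bounded in $L^2(\Omega_T)$, the limit $q$ vanishes a.e.\ on $\{\rho=0\}$. We set $v=q/\rho$ on $\{\rho>0\}$ and $v=0$ elsewhere. Then $q=\rho v$ and $v_\tau\to v$ a.e.\ on $\{\rho>0\}$. Fatou's lemma gives $\sqrt\rho v\in L^\infty(0,T;L^2(\Omega))$ and $\rho\in L^\infty(0,T;L^\gamma(\Omega))$.

The sequence $(\rho_\tau)$ is bounded in $L^\infty(0,T;L^3(\Omega))$, and $(\rho_\tau^{\gamma/2})$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;L^6(\Omega))\subset L^{10/3}(\Omega_T)$. For every bounded continuous function $H$ on $\R^3$, Vitali's theorem thus implies that
\begin{align}\label{3.strong}
  \rho_\tau^\alpha H(v_\tau)\to\rho^\alpha H(v)
  \quad\mbox{strongly in }L^2(\Omega_T)\mbox{ for }
  \alpha\in\{1/2,\,1,\,\gamma/2\}.
\end{align}
Indeed, the convergence holds a.e., also on $\{\rho=0\}$ because $H$ is bounded. For a further subsequence, we have weakly in $L^2(\Omega_T)$,
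\begin{equation}\label{3.weak}
\begin{aligned}
  & \na\sqrt{\rho_\tau}\rightharpoonup\na\sqrt\rho, \quad
  \na\rho_\tau^{\gamma/2}\rightharpoonup\na\rho^{\gamma/2}, \quad
  \sqrt{\nu\rho_\tau}\na v_\tau\rightharpoonup\mathbb{T}_\nu, \\
  & c_\tau\rightharpoonup c, \quad \na c_\tau\rightharpoonup\na c, \quad
  \dtau c_\tau\rightharpoonup\pa_tc,
\end{aligned}
\end{equation}
which defines $\mathbb{T}_\nu$ and $c$. The limits inherit the bounds of Lemma \ref{lem.est}, so Definition \ref{def.weak}(i) holds.

Let $\chi\in C_0^\infty([0,T)\times\Omega)$. If $w_\tau\rightharpoonup w$ weakly in $L^1(\Omega_T)$ and the values of $w_\tau$ on $(-\tau,0]$ converge to $w^0$ in $L^1(\Omega)$, summation by parts shows that
\begin{align}\label{3.sbp}
  \int_{\Omega_T}\chi\,\dtau w_\tau\,dxdt
  \to -\int_{\Omega_T}w\pa_t\chi\,dxdt - \int_\Omega w^0\chi(0)dx.
\end{align}
This identifies the last limit in \eqref{3.weak} and turns \eqref{2.mass} into \eqref{1.wrho}. It also turns \eqref{3.c} into \eqref{1.wc}, since $\rho_\tau-\rho_\tau(\cdot-\tau)=\tau\dtau\rho_\tau\to 0$ in $L^1(0,T;H^{-3}(\Omega))$.

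{\em Step 2: Renormalized momentum equation.} Fix $\varphi\in C_0^\infty(\R^3)$. Since $v_k\in H^1(\Omega)$, the product of $\varphi'(v_k)$ and a smooth function is an admissible test function in \eqref{3.v}. By \eqref{2.chain}, we obtain in the sense of distributions on $\Omega$, for every $t\in(0,T]$,
\begin{align}\label{3.ren}
  \dtau(\rho_\tau\varphi(v_\tau))
  &+ \diver\big(\rho_\tau\varphi(v_\tau)v_\tau
  - \nu\rho_\tau\mathbb{D}(v_\tau)\varphi'(v_\tau)\big) \\
  &= \varphi'(v_\tau)\cdot\bigg(\rho_\tau\na c_\tau
  - \frac{\rho_\tau v_\tau}{\zeta}
  - 2\rho_\tau^{\gamma/2}\na\rho_\tau^{\gamma/2}\bigg) - r_\tau, \nonumber
\end{align}
where, on the $k$th time interval,
\begin{align*}
  r_\tau &= \frac{\rho_{k-1}}{\tau}\big(\varphi(v_{k-1})-\varphi(v_k)
  - \varphi'(v_k)\cdot(v_{k-1}-v_k)\big) \\
  &\phantom{xx}+ \nu\rho_k\mathbb{D}(v_k):(\varphi''(v_k)\na v_k)
  + \tau g_k\cdot\varphi'(v_k).
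\end{align*}
Taylor's formula bounds the first term by $\|\varphi''\|_\infty\rho_{k-1}|v_k-v_{k-1}|^2/(2\tau)$. Thus \eqref{3.est1} and \eqref{3.est3} give
\begin{align*}
  \|r_\tau\|_{L^1(\Omega_T)}
  \le C\|\varphi''\|_\infty + C\tau^{1/4}\|\varphi'\|_\infty,
\end{align*}
with $C$ independent of $\varphi$.

We test \eqref{3.ren} with $\chi$ and let $\tau\to 0$. For the first term, we use \eqref{3.sbp} and the convergence $\rho_0\varphi(v_0)\to\rho^0\varphi(v^0)$ in $L^1(\Omega)$. Every other term except $r_\tau$ is either of the form \eqref{3.strong}, because $\varphi$ has compact support, or the product of such a term and a term from \eqref{3.weak}. With $f$ as in Definition \ref{def.weak}, it follows that
\begin{align}\label{3.renlim}
  \bigg|\int_{\Omega_T}\Big(\rho\varphi(v)\pa_t\chi
  &+ \big(\rho\varphi(v)v-\sqrt{\nu\rho}\,\mathbb{S}_\nu\varphi'(v)\big)
  \cdot\na\chi + f\cdot\varphi'(v)\chi\Big)dxdt \\
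  &+ \int_\Omega\rho^0\varphi(v^0)\chi(0)dx\bigg|
  \le C\|\varphi''\|_\infty\|\chi\|_{L^\infty(\Omega_T)}. \nonumber
\end{align}
For the same reason, we can pass to the limit in the product rule
\begin{align*}
  \na(\rho_\tau\varphi(v_\tau))
  = (\sqrt{\rho_\tau}\na v_\tau)^T\sqrt{\rho_\tau}\varphi'(v_\tau)
  + 2\sqrt{\rho_\tau}\varphi(v_\tau)\na\sqrt{\rho_\tau},
\end{align*}
and we find that, in the sense of distributions,
\begin{align}\label{3.Tlim}
  \nu\na(\rho\varphi(v)) = \sqrt{\nu\rho}\,\mathbb{T}_\nu^T\varphi'(v)
  + 2\nu\sqrt\rho\varphi(v)\na\sqrt\rho.
\end{align}

\subsection{From renormalized to weak solutions}

Fix $i\in\{1,2,3\}$, choose $\varphi\in C_0^\infty(\R^3)$ with $\varphi(y)=y_i$ for $|y|\le 1$, and set $\varphi_R(y)=R\varphi(y/R)$. Then
\begin{align*}
  |\varphi_R(y)|\le C|y|, \quad |\varphi_R'(y)|\le C, \quad
  |\varphi_R''(y)|\le C/R,
\end{align*}
and $\varphi_R(y)\to y_i$, $\varphi_R'(y)\to e_i$ pointwise as $R\to\infty$. We insert $\varphi_R$ into \eqref{3.renlim} and \eqref{3.Tlim}. The functions $\rho|v|$, $\rho|v|^2$, $\sqrt\rho|\mathbb{T}_\nu|$, $|f|$, $\sqrt\rho|v||\na\sqrt\rho|$, and $\rho^0|v^0|$ are integrable, so dominated convergence applies as $R\to\infty$. The right-hand side of \eqref{3.renlim} tends to zero, and we obtain \eqref{1.wv} for $\psi=\chi e_i$. Likewise, \eqref{3.Tlim} becomes the $i$th row of \eqref{1.T}. This proves parts (ii) and (iii) of Definition \ref{def.weak}.

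\subsection{Initial conditions}

By \eqref{1.wrho}--\eqref{1.wc}, the functions $\rho$, $\rho v$, and $c$ have representatives in $C^0([0,T];H^{-3}(\Omega))$ with initial values $\rho^0$, $\rho^0v^0$, and $c^0$. Since $\sqrt\rho$ and $c$ belong to $L^\infty(0,T;H^1(\Omega))$, compactness gives $\rho(t)\to\rho^0$ in $L^1(\Omega)$, hence $\sqrt{\rho(t)}\to\sqrt{\rho^0}$ in $L^2(\Omega)$, and $c(t)\to c^0$ in $L^2(\Omega)$ as $t\to 0$ outside a null set. Only $\sqrt\rho v$ remains to be considered.

We need a semicontinuity property. Let $\varrho_j\to\varrho$ in $L^1(\Omega)$, let $\varrho_jw_j\to\varrho w$ in the sense of distributions, and let $E(\varrho_j,w_j)$ be bounded. If $\omega$ is a weak limit point of $\sqrt{\varrho_j}w_j$ in $L^2(\Omega)$, then $\sqrt\varrho\,\omega=\varrho w$, so $\omega=\sqrt\varrho w$ on $\{\varrho>0\}$. Since $\na\sqrt\varrho=0$ a.e.\ on $\{\varrho=0\}$, weak lower semicontinuity in \eqref{1.E} gives
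\begin{align}\label{3.lsc}
  E(\varrho,w) + \frac12\int_{\{\varrho=0\}}|\omega|^2dx
  \le \limsup_{j\to\infty}E(\varrho_j,w_j).
\end{align}

By \eqref{3.est1}, the force term in \eqref{3.ei} satisfies
\begin{align*}
  \int_\Omega\rho_ku_k\cdot\na c_kdx
  \le \|\sqrt{\rho_k}\|_6\|\sqrt{\rho_k}u_k\|_2\|\na c_k\|_3
  \le C\|c_k\|_{H^2(\Omega)}.
\end{align*}
Summing \eqref{3.ei} and using \eqref{3.est1}--\eqref{3.est2}, we find that $E(\rho_\tau,v_\tau)(t)\le E(\rho_0,v_0)+C\sqrt{t+\tau}$. We apply \eqref{3.lsc} twice. In the limit $\tau\to 0$, it yields
\begin{align*}
  E(\rho,v)(t)\le E(\rho^0,v^0)+C\sqrt{t}\quad\mbox{for a.e.\ }t\in(0,T).
\end{align*}
In the limit $t\to 0$ outside a null set, it then shows that every weak limit point of $(\sqrt\rho v)(t)$ in $L^2(\Omega)$ vanishes on $\{\rho^0=0\}$. Such a limit point equals $\sqrt{\rho^0}v^0$ on $\{\rho^0>0\}$ and hence a.e.\ in $\Omega$. Thus Definition \ref{def.weak}(iv) holds, and Theorem \ref{thm.main} is proved. \qed


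\end{document}
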